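\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\upshape(\roman{enumi})}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}

\title{Characters on ultraproducts of simple traceless $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Milh\o j and R\o rdam showed that an ultraproduct of unital simple separable nuclear \Cs s can have a quasitrace although none of the algebras has a trace. We give a short and direct proof, in which the algebras are corners of one Toeplitz--Pimsner algebra. The existence of a simple nuclear \Cs{} with a finite and an infinite projection, on which the original proof rests, is reproved along the way. Our quasitrace is a character, and in particular a trace.
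\end{abstract}

\section{Introduction}

This note gives a short proof of the theorem of Milh\o j and R\o rdam on quasitraces on ultraproducts of simple traceless \Cs s, \cite[Theorems 4.4 and 4.6]{MR}. We build the algebras from scratch, and we need no existence theorem for quasitraces, because the ultraproduct turns out to have a character. This confirms, for our sequence, the expectation in \cite{MR} that the ultraproduct has a trace.

Section 2 recalls the theorem and the earlier work on which we draw. Section 3 contains the topological part of the argument, a lemma on common zeros of sections of line bundles. In Section 4 we define a Toeplitz--Pimsner algebra and show that it is simple. In Section 5 the lemma is applied twice to corners of this algebra: first to decide which of their matrix algebras are finite, and then to produce the character.

\section{Traces and quasitraces on ultraproducts}

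By a \emph{trace} on a unital \Cs{} we mean a tracial state, and by a \emph{quasitrace} a normalized $2$-quasitrace. A \emph{character} is a multiplicative state. Thus characters are traces, and traces are quasitraces. Given unital \Cs s $\cA_n$ and a free ultrafilter $\omega$ on $\N=\{1,2,\dots\}$, the ultraproduct $\prod_\omega \cA_n$ is the algebra of bounded sequences $\{a_n\}$, $a_n \in \cA_n$, modulo those with $\lim_\omega \|a_n\|=0$. Here is the result to be proved.

\begin{theorem}[Milh\o j--R\o rdam, \cite{MR}] \label{thm:MR}
There are mutually Morita equivalent unital simple separable nuclear \Cs s $\cP_1,\cP_2,\dots$ such that
\begin{enumerate}
\item $M_k(\cP_n)$ is finite when $k \le n$, and properly infinite when $k>n$,
\item no $\cP_n$ has a trace,
\item $\prod_\omega \cP_n$ has a quasitrace, for every free ultrafilter $\omega$ on $\N$.
\end{enumerate}
\end{theorem}

\noindent The case $n=1$ of (i) is R\o rdam's theorem from \cite{Ror:simple}, and most of the difficulty lies there. His algebra is obtained from an endomorphism of a multiplier algebra by forming an inductive limit, passing to an invariant nuclear subalgebra, and taking a crossed product by $\Z$. The recent groupoid model in \cite{KM} follows the same steps. The proof in \cite{MR} starts from this algebra and from the further result that it has property (SP), \cite{Ror:SP}. It then uses Glimm's lemma to find the $\cP_n$, a perturbation argument to show that no matrix algebra over the ultraproduct is properly infinite, and the theorem of Cuntz and Blackadar--Handelman, \cite{Cuntz:dim}, \cite{BH}, to obtain a quasitrace.

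None of these steps occurs below. We do keep R\o rdam's topological data: the space, the line bundles, the maps $\sigma_j$ and the Euler class computation in Sections 3 and 4 are taken, with small changes, from \cite{Ror:simple}, which in turn builds on work of Villadsen, \cite{Vil}. We therefore make no claim that the algebras are new. The gain comes from assembling the data on a Fock module, where simplicity and finiteness can be checked directly.

Whether the ultraproduct has a trace was left open in \cite{MR}, and the same question for the product is listed as unresolved in \cite[Section 1.4]{BR}. It does not follow from (iii), since quasitraces need not be traces, \cite{OAI}, \cite{BR}. Characters on ultraproducts were found earlier for simple algebras with traces, \cite{RR}, and for non-simple algebras without traces, \cite[Example 3.11]{Rob}, \cite[Example 2.12]{APRT}.

Apart from textbook facts about vector bundles and Hilbert modules, our proof quotes two results. One is the nuclearity of Toeplitz--Pimsner algebras, recalled in Section 4. The other is the following, where $\precsim$ denotes Murray--von Neumann subequivalence.

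\begin{proposition}[Cuntz, \cite{Cuntz:simple}] \label{prop:Cuntz}
An infinite projection $q$ in a simple \Cs{} is properly infinite. Consequently $p \precsim q$ for every projection $p$ in the algebra.
\end{proposition}

\section{Zeros of sections of line bundles}

Put $X = \prod_{i \in \N} S^2$ and fix a point $o \in S^2$. Let $H_i \subseteq X \times \C^2$ be the pull-back of the Hopf line bundle along the $i$th coordinate. For a finite set $I \subseteq \N$, put $L_I = \bigotimes_{i \in I} H_i$, and let $\Gamma_I$ be the Hilbert $C(X)$-module of continuous sections of $L_I$. In particular, $\Gamma_\emptyset = C(X)$. Inner products are linear in the second variable. An element $\eta$ of a direct sum of such modules \emph{vanishes} at $x \in X$ if all its components do, that is, if $\langle \eta,\eta\rangle(x)=0$.

Recall that the Euler class of complex vector bundles takes direct sums to products and tensor products of line bundles to sums, and that it is zero if the bundle has a nowhere vanishing section, see \cite{MS}. The next lemma is a variant of \cite[Propositions 3.2 and 4.5]{Ror:simple}.

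\begin{lemma} \label{lm:zero}
Let $\{J_w\}_{w \in W}$ be a family of finite subsets of $\N$, and suppose that there are pairwise disjoint sets $D_w \subseteq J_w$ with $n$ elements each. Then any $n$ elements of $\bigoplus_{w \in W} \Gamma_{J_w}$ vanish at a common point $x$, which can be chosen with $x_i = o$ for all $i \notin \bigcup_{w \in W} D_w$.
\end{lemma}

\begin{proof}
Each $w$ imposes a closed condition on $x$, so by compactness we may assume that $W$ is finite. Put $D = \bigcup_{w} D_w$ and
$$Y = \{x \in X : x_i = o \text{ for all } i \notin D\} \cong (S^2)^D.$$
Then $H^*(Y,\Z) = \Z[z_i : i \in D]/(z_i^2 : i \in D)$, where $z_i$ is the Euler class of $H_i|_Y$, and $H_i|_Y$ is trivial for $i \notin D$. Together, the $n$ given elements form a section of $\bigoplus_w L_{J_w}^{\oplus n}$. The restriction of this bundle to $Y$ has Euler class
$$\prod_{w \in W} \Big( \sum_{i \in J_w \cap D} z_i \Big)^n.$$
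When the product is expanded, no coefficient is negative, and the monomial $\prod_{i \in D} z_i = \prod_w \prod_{i \in D_w} z_i$ occurs. The Euler class is therefore non-zero, and the section has a zero in $Y$.
\end{proof}

\section{A simple Toeplitz--Pimsner algebra}

For $j \ge 0$, write $[j] = \{1,\dots,j\}$, with $[0]=\emptyset$, and put $\nu_j(i) = 2^{j+1}(2i-1)$. The maps $\nu_j \colon \N \to 2\N$ are injective and have pairwise disjoint ranges. Choose a dense sequence $\{c^j\}_{j \ge 0}$ in $X$, and define $\sigma_j \colon X \to X$ by
$$\sigma_j(x) = \big(c^j_1, \dots, c^j_j, \, x_{\nu_j(j+1)}, \, x_{\nu_j(j+2)}, \dots \big).$$
A non-empty basic open subset of $X$ involves only finitely many coordinates, and it contains $c^j$ for infinitely many $j$, as $X$ has no isolated points. Hence
\begin{equation} \label{eq:min}
\text{each non-empty open subset of $X$ contains $\sigma_j(X)$ for infinitely many $j$.}
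\end{equation}

Let $E_j$ be the Hilbert module $\Gamma_{\nu_j([j])}$, equipped with the left action $f \cdot \xi = (f \circ \sigma_j)\,\xi$ of $C(X)$. Tensor products of modules are taken over $C(X)$. The map $\zeta \otimes \xi \mapsto (\zeta \circ \sigma_j) \otimes \xi$ identifies $\Gamma_I \otimes E_j$ with the module of sections of $\sigma_j^* L_I \otimes L_{\nu_j([j])}$. Now $\sigma_j^*H_i$ is trivial for $i \le j$ and equal to $H_{\nu_j(i)}$ for $i > j$. This gives an isomorphism of Hilbert modules
\begin{equation} \label{eq:tensor}
\Gamma_I \otimes E_j \cong \Gamma_{\nu_j(I \cup [j])}.
\end{equation}

Let $W$ be the set of finite words in the letters $0,1,2,\dots$, including the empty word $\varnothing$. Put $E_\varnothing = C(X)$ and $E_{w} = E_{j_1} \otimes \cdots \otimes E_{j_r}$ for $w = j_1 \cdots j_r$. Then
$$F = \bigoplus_{w \in W} E_w$$
is the Fock module of $E = \bigoplus_{j \ge 0} E_j$. Its vacuum vector is $\Omega = 1 \in E_\varnothing$. Each $\xi \in E_w$ defines an adjointable operator $T_\xi \colon \eta \mapsto \xi \otimes \eta$ on $F$, with $T_\xi \Omega = \xi$. For $w = \varnothing$ these operators give the left action of $C(X)$, and we identify $f \in C(X)$ with $T_f$. For $\xi \in E_i$, $\eta \in E_j$ and $f \in C(X)$ we have
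\begin{equation} \label{eq:rel}
T_\xi^*\Omega = 0, \qquad T_\xi^* f\, T_\eta = \begin{cases} (f \circ \sigma_j)\, \langle \xi,\eta\rangle, & i=j,\\ 0, & i \ne j.\end{cases}
\end{equation}
The operators $T_\xi$ generate a unital separable \Cs{} $\cT$, the \emph{Toeplitz--Pimsner algebra} of $E$, \cite{Pim}. It is the closed linear span of the products $T_\xi T_\eta^*$ with $\xi \in E_v$, $\eta \in E_w$ and $v,w \in W$. The Toeplitz--Pimsner algebra of any correspondence over a nuclear \Cs{} is nuclear, \cite[Theorem 7.2]{Kat}, so $\cT$ is nuclear.

Simplicity is proved as for the Cuntz algebra $\cO_\infty$, by compressing with a late generator. Kumjian, \cite{Kum}, had earlier obtained simple Toeplitz--Pimsner algebras in a related setting; his are purely infinite.

\begin{proposition} \label{prop:simple}
The \Cs{} $\cT$ is simple, and its unit is infinite.
\end{proposition}

\begin{proof}
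If $\xi$ is the constant function $1$ in $E_0 = \Gamma_\emptyset$, then $T_\xi$ is an isometry with $T_\xi^*\Omega=0$. So the unit is infinite.

For each $j$, use a partition of unity to find $\xi_1,\dots,\xi_m \in E_j$ with $\sum_k \langle \xi_k,\xi_k\rangle = 1$, where $m$ depends on $j$. Let $V_j$ be the row $(T_{\xi_1}, \dots, T_{\xi_m})$. The Gram matrix
$$q_j = V_j^*V_j = \big(\langle \xi_k,\xi_l\rangle\big)_{k,l} \in M_m(C(X))$$
has rank one and trace one at every point, so it is a projection, and $V_j$ is a partial isometry. Define $\Phi \colon \cT \to C(X)$ by $\Phi(b) = \langle \Omega, b\Omega\rangle$. We claim that
\begin{equation} \label{eq:compress}
\lim_{j \to \infty} \big\| V_j^* b V_j - (\Phi(b) \circ \sigma_j)\, q_j \big\| = 0, \qquad b \in \cT.
\end{equation}
Both terms are linear and contractive in $b$, so it is enough to consider $b = T_\xi T_\eta^*$ with $\xi \in E_v$ and $\eta \in E_w$. If $v = w = \varnothing$, then $b \in C(X)$, and the two terms agree by \eqref{eq:rel}. Otherwise \eqref{eq:rel} shows that $\Phi(b)=0$, and that $V_j^*bV_j = 0$ as soon as $j$ exceeds the letters of $v$ and $w$. This proves the claim.

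Let $a \in \cT$ be positive and non-zero. There are $w \in W$ and $\xi \in E_w$ with $\langle \xi, a\xi\rangle \ne 0$. Put $b = T_\xi^* a T_\xi$. Then $\Phi(b) = \langle \xi,a\xi\rangle$, so $\Phi(b) > 2\delta$ on a non-empty open set, for some $\delta>0$. By \eqref{eq:min} we can choose $j$ such that $\Phi(b) \circ \sigma_j \ge 2\delta$ and the norm in \eqref{eq:compress} is less than $\delta$. Both terms in \eqref{eq:compress} lie in $q_jM_m(\cT)q_j$, so
\begin{equation} \label{eq:below}
V_j^*T_\xi^* \, a \, T_\xi V_j \ge \delta q_j.
\end{equation}
Summing the diagonal entries gives $\sum_k T_{\xi_k}^* T_\xi^* a T_\xi T_{\xi_k} \ge \delta 1$. The ideal generated by $a$ thus contains an invertible element.
\end{proof}

\section{Ultraproducts and characters}

Fix $n \ge 1$, and put $I = \{1,3,\dots,2n-1\}$ and $d = 2^n$. Let $p_n \in M_d(C(X)) \subseteq M_d(\cT)$ be the projection onto the line bundle $L_I \subseteq X \times \C^d$, and set
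$$\cP_n = p_n M_d(\cT) p_n.$$
These algebras are non-zero corners of the simple \Cs{} $\cT \otimes \cK$, where $\cK$ denotes the compact operators. They are therefore unital, simple, separable, nuclear and mutually Morita equivalent.

The algebra $\cP_n$ acts unitally by adjointable operators on $p_nF^d$. Repeated use of \eqref{eq:tensor} gives
\begin{equation} \label{eq:module}
p_nF^d \cong \Gamma_I \otimes F \cong \bigoplus_{w \in W} \Gamma_{J_w}, \qquad \text{where} \quad J_\varnothing = I, \quad J_{wj} = \nu_j(J_w \cup [j]).
\end{equation}
Define $D_\varnothing = I$ and $D_{wj} = \nu_j(D_w)$. By induction, $D_w$ is a subset of $J_w$ with $n$ elements. These sets are pairwise disjoint, again by induction on the length of the words. Indeed, $D_\varnothing$ consists of odd numbers and all the others of even numbers, $D_{vi} \cap D_{wj} = \emptyset$ when $i \ne j$, and $D_{vj} \cap D_{wj} = \nu_j(D_v \cap D_w)$. Hence Lemma~\ref{lm:zero} applies to the module \eqref{eq:module}.

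\begin{proposition} \label{prop:finite}
The \Cs{} $M_k(\cP_n)$ is finite when $k \le n$, and properly infinite when $k > n$.
\end{proposition}

\begin{proof}
The unit of $M_k(\cP_n)$ is the $k$-fold direct sum $p_n \otimes 1_k$. By Propositions~\ref{prop:Cuntz} and \ref{prop:simple}, this projection is properly infinite if $1_\cT \precsim p_n \otimes 1_k$, and it is finite otherwise.

Let $k>n$. The bundle $L_I^{\oplus k}$ is pulled back from $(S^2)^n$, where it has a nowhere vanishing section by general position, since $2k > 2n$. So $1_\cT \precsim p_n \otimes 1_k$.

Let $k \le n$, and suppose that $1_\cT \precsim p_n \otimes 1_k$. Then there is a column $v \in M_{kd,1}(\cT)$ with $v^*v = 1$ and $(p_n \otimes 1_k)v = v$. The vector $v\Omega$ consists of $k$ elements $\eta_1,\dots,\eta_k$ of $p_nF^d$ with $\sum_l \langle \eta_l,\eta_l\rangle = 1$. These have no common zero, contrary to Lemma~\ref{lm:zero}.
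\end{proof}

\noindent The second application of Lemma~\ref{lm:zero} finds a point at which $n$ given operators have a common eigenvector. Zeros of the off-diagonal part of a column were used in this way by Elliott, Li and Niu, \cite{ELN}, in their construction of a simple AH-algebra that is not singly generated.

\begin{lemma} \label{lm:state}
For all $a_1,\dots,a_n \in \cP_n$ there is a state $\rho$ on $\cP_n$ such that
$$\rho(ba_k) = \rho(b)\rho(a_k), \qquad b \in \cP_n, \quad 1 \le k \le n.$$
\end{lemma}

\begin{proof}
Since $L_I$ is pulled back from $(S^2)^I$, there is $\zeta \in \Gamma_I$ such that $\|\zeta(x)\|=1$ whenever $x_i = o$ for all $i \in I$. View $\zeta$ as an element of the summand $\Gamma_{J_\varnothing}$ of \eqref{eq:module}, and write
$$a_k\zeta = \zeta_k + \eta_k, \qquad \zeta_k \in \Gamma_{J_\varnothing}, \quad \eta_k \in \bigoplus_{w \ne \varnothing} \Gamma_{J_w}.$$
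Lemma~\ref{lm:zero}, applied to the non-empty words, yields a common zero $x$ of $\eta_1,\dots,\eta_n$ with $x_i = o$ for all $i \in I$. Then $\rho(b) = \langle \zeta,b\zeta\rangle(x)$ defines a state on $\cP_n$. The fibre of $L_I$ at $x$ is spanned by $\zeta(x)$, so $\zeta_k(x) = \lambda_k\zeta(x)$ for some $\lambda_k \in \C$. Thus $a_k\zeta - \lambda_k\zeta$ vanishes at $x$, and
$$\rho(ba_k) - \lambda_k\rho(b) = \langle b^*\zeta, \, a_k\zeta - \lambda_k\zeta\rangle(x) = 0, \qquad b \in \cP_n.$$
Taking $b=1$ shows that $\lambda_k = \rho(a_k)$.
\end{proof}

\noindent Together with Proposition~\ref{prop:finite}, the next theorem proves Theorem~\ref{thm:MR}.

\begin{theorem} \label{thm:main}
No $\cP_n$ has a trace, but $\prod_\omega \cP_n$ has a character, for every free ultrafilter $\omega$ on $\N$.
\end{theorem}

\begin{proof}
A trace on $\cP_n$ would induce one on the properly infinite algebra $M_{n+1}(\cP_n)$, which is impossible.

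For $a \in \prod_\omega \cP_n$, let $S_a$ be the weak$^*$ compact set of states $\rho$ on $\prod_\omega \cP_n$ that satisfy $\rho(ba) = \rho(b)\rho(a)$ for all $b$. Let $a_1,\dots,a_m$ be given, and represent $a_k$ by a bounded sequence $\{a_k(n)\}_{n \ge 1}$. For $n \ge m$, Lemma~\ref{lm:state} provides a state $\rho_n$ on $\cP_n$ with $\rho_n(b\,a_k(n)) = \rho_n(b)\rho_n(a_k(n))$ for all $b \in \cP_n$ and $k \le m$. As $\omega$ is free, $\{b_n\} \mapsto \lim_\omega \rho_n(b_n)$ defines a state on the ultraproduct, and it lies in $S_{a_1} \cap \dots \cap S_{a_m}$. By compactness, some state lies in all the sets $S_a$. This state is a character.
\end{proof}

\noindent In particular, the product $\prod_{n \ge 1} \cP_n$ has a trace. Since quasitraces extend to matrix algebras, \cite{BH}, the first line of the proof also shows that no $\cP_n$ has a quasitrace. We end with two remarks that complete the comparison with \cite{MR}. Neither was needed above.

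\begin{remark}
The algebras of \cite{MR} are Morita equivalent to an algebra with property (SP) that is not of real rank zero. Our $\cP_n$ have both of these features.

In the notation of \eqref{eq:below}, put $y = a^{1/2}T_\xi V_j$. Then $y^*y$ is invertible in $q_jM_m(\cT)q_j$, and $y(y^*y)^{-1}y^*$ is a non-zero projection in $\overline{a\cT a}$. So $\cT$ has property (SP), and this property passes to matrix algebras and corners.

Real rank zero also passes to matrix algebras and corners, \cite{BP}, so it suffices to exclude it for $\cP_3$. By a theorem of Zhang, \cite{Zhang}, the unit of an infinite dimensional unital simple \Cs{} of real rank zero is a sum $e_1+e_2+r$ of projections with $r \precsim e_1 \sim e_2$. Given such projections in $\cP_3$, choose partial isometries $a_1,a_2,a_3$ from $e_1$ onto $e_2$, from $e_2$ onto $e_1$, and from $r$ into $e_1$, respectively. Then $a_k^2=0$ and $\sum_k a_k^*a_k = 1$. The state in Lemma~\ref{lm:state} would satisfy $\rho(a_k)^2 = \rho(a_k^2) = 0$, and hence $1 = \sum_k \rho(a_k^*)\rho(a_k) = 0$.
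\end{remark}

\begin{remark}
Let $\{\cA_n\}$ be \emph{any} sequence of unital \Cs s with the property in Theorem~\ref{thm:MR}~(i). Then $\prod_\omega \cA_n$ is stably finite. Indeed, if $\{s_n\}$ represents an isometry in $M_k(\prod_\omega \cA_n)$, then, for all $n$ in a set belonging to $\omega$, the element $s_n|s_n|^{-1}$ is an isometry in the finite algebra $M_k(\cA_n)$, and so it is unitary. These unitaries represent the same element as $\{s_n\}$. A unital stably finite \Cs{} has a quasitrace, \cite{Cuntz:dim}, \cite{BH}, so (iii) holds for every such sequence, as is shown in \cite{MR}. It is also observed there that the ultraproduct need not have a character. Theorem~\ref{thm:main} depends on our choice of corners, and it does not decide whether every such sequence has a trace on its ultraproduct.
\end{remark}

\end{document}
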